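\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Sb}{\overline{\mathcal S}}
\DeclareMathOperator{\resit}{resit}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{Parabolic polynomials and the closure of the shift locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A limit of polynomials in the shift locus has no attracting cycle, and the r\'esidu it\'eratif of each of its parabolic cycles has non-negative real part. We decide whether this necessary condition is sufficient for geometrically finite polynomials:
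\begin{itemize}
\item it is sufficient in degree $3$, and
\item it is insufficient in every large degree, even for connected Julia sets.
\end{itemize}
Both proofs take place in the strip of Lavaurs phases cut out by the holomorphic index formula. In degree $3$, the Denjoy--Carleman--Ahlfors theorem and a winding number argument force both critical points to escape. In large degree, we cover the whole strip by windows of attracting cycles.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Let $\mathcal P_d$ be the space of monic centered polynomials of degree $d\geq2$. The {\it shift locus} $\mathcal S_d$ consists of the maps whose critical points all escape to infinity. The {\it connectedness locus} $\mathcal C_d$ consists of the maps with no escaping critical point; it is compact \cite{BH}. Membership in the closure $\Sb_d$ is invariant under affine conjugacy, so it makes sense for any polynomial of degree $d$. All cycles and critical points below are taken in $\C$.

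Which polynomials belong to $\Sb_d$? These are the maps that can be reached from the region where the dynamics on the Julia set is a full shift. The question arises in the study of the stretching rays of Branner and Hubbard \cite{BH,Wi,KN,Ta}, of Kiwi's impressions of critical portraits \cite{Ki}, and of the bifurcation measure \cite{DF}. An attracting cycle is an obvious obstruction. Parabolic cycles are more delicate, as the following example shows.

\begin{thm}\label{example}
Let $P_a(z)=z+z^2+az^3$ with $a\neq0$. Assume that both critical points lie in the parabolic basin of $0$. Then
$$P_a\in\Sb_3\Longleftrightarrow \Re a\leq1.$$
\end{thm}

The implication from left to right is well known, and comes from the holomorphic index. Let $z$ be a fixed point of multiplicity $k\geq 1$ of a holomorphic map $g$. Its {\it r\'esidu it\'eratif} is
$$\resit(g,z)=\frac k2-\frac1{2\pi i}\oint\frac{dw}{w-g(w)},$$
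where the integral is over a small circle around $z$. Suppose that $\zeta$ has period $m$ under $f$ and that its multiplier is a primitive $q$th root of unity. The cycle of $\zeta$ is {\it parabolic-attracting} if $\Re\resit(f^{mq},\zeta)<0$, and {\it parabolic-repelling} if $\Re\resit(f^{mq},\zeta)>0$ (see \cite{Ep,Bu}).

We say that $f$ satisfies the {\it index condition} if it has no attracting cycle and no parabolic-attracting cycle. Every perturbation of a parabolic-attracting cycle has a non-repelling cycle, so all maps in $\Sb_d$ satisfy the index condition. This is one of the restrictions on accumulation points of stretching rays in the work of Willumsen \cite{Wi} and Tan Lei \cite{Ta}.

The converse is a global problem. Locally, a parabolic-repelling point can be split into repelling points \cite{Bu}. But a basin may contain several critical points while offering only one Lavaurs phase, and this single parameter has to make all of them escape. Komori and Nakane \cite{KN} studied the real cubic family, where the two critical orbits can be tied together by symmetry. For the related problem of approximation by Misiurewicz maps, Inou and Mukherjee \cite{IM} showed that the index condition is not sufficient in degree $3$. For the shift locus, the converse has to our knowledge remained open, even for the complex family in Theorem \ref{example}.

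Recall that $f$ is {\it geometrically finite} if every critical point in its Julia set $J(f)$ is preperiodic.

\begin{thm}\label{gf}
A geometrically finite cubic polynomial belongs to $\Sb_3$ if and only if it satisfies the index condition.
\end{thm}

In particular, the parabolic-repelling maps of \cite{IM} are limits of maps in the shift locus, although they are not limits of Misiurewicz maps.

When an indifferent cycle is present, geometric finiteness serves only to exclude invariant line fields.

\begin{thm}\label{indiff}
Let $f\in\mathcal P_3$ satisfy the index condition. Then $f\in\Sb_3$ in each of the following cases:

(1). $f$ has a parabolic or a Cremer cycle, and $J(f)$ carries no invariant line field.

(2). $f$ has a Siegel cycle, and no map in some neighborhood of $f$ carries an invariant line field on its Julia set.
\end{thm}

A proof that polynomial Julia sets never carry invariant line fields has been proposed by Ye, Chen and Zhao \cite{YCZ}. We do not use it. It would show that the index condition decides membership in $\Sb_3$ for every cubic polynomial with an indifferent cycle.

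In large degree the converse is false. We call a fixed point of multiplicity two a {\it double fixed point}, and write $K(P)$ for the filled Julia set of $P$.

\begin{thm}\label{fail}
Let $P$ be a polynomial with a double fixed point $\zeta$ whose basin contains all critical points of $P$, and let $\epsilon>0$. For every sufficiently large $d$, there is a polynomial $f$ of degree $d$ with a double fixed point $\zeta'$ such that:

(1). $|f-P|<\epsilon$ on $K(P)$, and $|\resit(f,\zeta')-\resit(P,\zeta)|<\epsilon$.

(2). The basin of $\zeta'$ contains all critical points of $f$.

(3). Every polynomial of degree $d$ close to $f$ has an attracting cycle or a multiple fixed point. In particular, $f\notin\Sb_d$.
\end{thm}

For $P(z)=z+z^2$, whose r\'esidu it\'eratif is $1$, this gives the following.

\begin{thm}\label{fail2}
For every sufficiently large $d$, there is a geometrically finite map in $\mathcal C_d$ which satisfies the index condition and does not belong to $\Sb_d$. Its only non-repelling cycle is a parabolic-repelling double fixed point.
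\end{thm}

We do not determine the least degree in which Theorem \ref{fail2} holds. Nor do we treat geometrically infinite cubic polynomials whose cycles are all repelling.

\vspace{5pt}
\noindent\textbf{Idea of the proof.}
When a parabolic point splits, the sum of the indices is almost preserved. If none of the new cycles is attracting, the real part of each index therefore stays bounded, and the perturbation has a Lavaurs limit. We take this use of index sums from Oudkerk \cite{Ou} and Wang \cite[Proposition 2.4 and Remark 6.2]{Wa}; see also McMullen \cite{Mc00}. For one cycle of petals, it confines the phase to a horizontal strip whose height is proportional to $\Re\resit$.

Suppose that a cubic parabolic map lies outside $\Sb_3$. The perturbations on the two edges of the strip have an indifferent cycle, so none of their critical points can escape. After rescaling, the critical escape rate converges to a subharmonic function which vanishes on both edges and is multiplied by a constant under translation. It has finitely many tracts, so one of them is periodic. This step is modeled on the argument of Eremenko and Levin \cite{EL} for accesses to repelling points. A winding number argument then shows that each critical point escapes somewhere in this tract, and connectedness produces a phase at which both do.

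For Theorem \ref{fail}, we add finitely many branches to $P$ outside $K(P)$. Some are constant, and the others act as $Z\mapsto b-Z$ in Fatou coordinates. An orbit which passes through the gate, then through such a branch, and then through the gate again, arrives at a point independent of the phase. This creates windows of attracting cycles which cover the strip. We then realize the model by a polynomial whose critical points are all under control.

\vspace{5pt}
\noindent\textbf{Structure of the paper.}
The results that we quote are collected in \S\ref{imp}. In \S\ref{cubic}, we treat cubic polynomials with both critical points in a parabolic basin. The model for Theorem \ref{fail} is built in \S\ref{model} and realized in \S\ref{real}. The theorems above are deduced in \S\ref{proofs}.

\vspace{5pt}
\noindent\textbf{Notations.}
\begin{itemize}
\item $\mathbb D(a,r)$ is the open disk with center $a$ and radius $r$, and $\mathbb D=\mathbb D(0,1)$.
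\item $G_f(z)=\lim_n d^{-n}\log^+|f^n(z)|$ is the Green function of a polynomial $f$ of degree $d$. It is continuous and plurisubharmonic in $(f,z)$, satisfies $G_f\circ f=d\,G_f$, and vanishes exactly on $K(f)$.
\end{itemize}

\section{Parabolic implosion and stability}\label{imp}

\noindent\textbf{Indices.}
At a simple fixed point $z$ with multiplier $\lambda$, we have
\begin{equation}\label{simple}
\resit(g,z)=\frac{\lambda+1}{2(\lambda-1)},\qquad \Re\resit(g,z)=\frac{|\lambda|^2-1}{2|\lambda-1|^2}.
\end{equation}
In particular, $\resit(g,z)=1/\log\lambda+o(1)$ as $\lambda\to1$. At a multiple fixed point, $\resit(g^k,z)=\resit(g,z)/k$; see \cite[\S12]{Mil}. Thus $f$ satisfies the index condition if and only if $\Re\resit(f^k,z)\geq0$ for every $k\geq1$ and every fixed point $z$ of $f^k$.

If $g_j\to g$ uniformly near an isolated fixed point $\zeta$, the definition gives
\begin{equation}\label{sum}
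\sum_{z}\resit(g_j,z)\longrightarrow\resit(g,\zeta),
\end{equation}
where $z$ runs over the distinct fixed points of $g_j$ near $\zeta$. So for each $k$, the existence of a fixed point of $f^k$ with $\Re\resit<0$ is an open condition on $f$. All cycles of a map in $\mathcal S_d$ are repelling, and we recover the known necessary condition.

\begin{lem}\label{nec}
Every $f\in\Sb_d$ satisfies the index condition.
\end{lem}

\noindent\textbf{Lavaurs maps.}
Let $f$ be a polynomial, and let $\zeta$ be a point of period $m$ whose multiplier is a primitive $q$th root of unity. Put $N=mq$. Assume that the cycle is {\it non-degenerate}, that is, $\zeta$ has multiplicity $q+1$ as a fixed point of $f^N$. Let $\B$ be the whole parabolic basin of the cycle, and set
$$H=\frac{2\pi}{q}\Re\resit(f^N,\zeta).$$

Choose an attracting petal at $\zeta$, and extend its Fatou coordinate $\Phi_0$ for $f^N$ to the set $\B_0$ of points whose $f^N$-orbit enters this petal. For $z\in\B$, let $s(z)\in\{0,\dots,N-1\}$ be determined by $f^{s(z)}(z)\in\B_0$, and put $\Phi(z)=\Phi_0(f^{s(z)}(z))$. The function $s$ is locally constant and $f^N$-invariant. Let $\Psi:\C\to\C$ be the extended inverse Fatou coordinate of the next repelling petal in the anticlockwise order. Then
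$$\Phi\circ f^N=\Phi+1,\qquad \Psi(Z+1)=f^N(\Psi(Z)).$$
The {\it lifted horn map} $E=\Phi\circ\Psi$ is defined on $\Psi^{-1}(\B)$, and satisfies $E(Z+1)=E(Z)+1$.

The next statement is the basic theorem of parabolic implosion. See \cite{La,Do,Sh00} for $q=1$, \cite[\S7]{Sh98} and \cite{Ou} for several petals, and \cite{BE} for the relation between the ends of the horn map and the r\'esidu it\'eratif.

\begin{pro}\label{lav}
The coordinate $\Psi$ can be normalized so that the following hold.

(1). $E(Z)$ is defined when $|\Im Z|$ is large. Uniformly in $\Re Z$,
$$\Im(E(Z)-Z)\to\begin{cases}0&\text{as }\Im Z\to+\infty;\\ H&\text{as }\Im Z\to-\infty.\end{cases}$$

(2). Let $f_j\to f$ locally uniformly, and let $\zeta_j\to\zeta$ satisfy $f_j^m(\zeta_j)=\zeta_j$ and
$$(f_j^N)'(\zeta_j)=\exp\Big(\frac{2\pi i}{q\tau_j}\Big).$$
Suppose that $\tau_j-k_j\to\tau\in\C$ for some integers $k_j\to+\infty$. Then
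$$f_j^{Nk_j+s(z)}(z)\longrightarrow\Psi(\Phi(z)-\tau)$$
locally uniformly for $z\in\B$.
\end{pro}

Part (2) is a local statement near the cycle, composed with a bounded number of further iterates. In \S\ref{model} we use it for $N=1$, with maps $f_j$ which are only assumed to be holomorphic and to converge to $f$ on $\{G_f<1\}$. The conclusion then holds near every $z\in\B$ with $G_f(\Psi(\Phi(z)-\tau))<2$. Indeed, the orbit of $z$ and the points $\Psi(\Phi(z)-\tau-l)$, $l\geq1$, all lie in $\{G_f<1\}$.

There is no implosion when the double fixed point persists.

\begin{lem}\label{persist}
Let $\zeta$ be a double fixed point of a polynomial $f$, and let $L$ be a compact subset of its basin. Let $g$ be holomorphic and sufficiently close to $f$ on a given neighborhood of $K(f)$. If $g$ has a double fixed point $\zeta_g$ near $\zeta$, then $L$ lies in the basin of $\zeta_g$.
\end{lem}

\begin{proof}
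In the coordinate $w=-2/(g''(\zeta_g)(z-\zeta_g))$, the map $g$ is $w+1+O(1/w)$, uniformly in $g$. So $\{\Re w>M\}$ is an attracting petal for some $M$ independent of $g$. Some iterate of $f$ sends $L$ into the petal of $f$. The same iterate of $g$ then sends $L$ into the petal of $g$.
\end{proof}

\noindent\textbf{Other quoted results.}
We also use the following facts.

\begin{itemize}
\item[(F1)] The number of non-repelling cycles of a polynomial is at most the number of its non-escaping critical points. A parabolic cycle with $\nu$ cycles of petals attracts at least $\nu$ critical points. See \cite{DH,Mil}. (For the first assertion, a small polynomial-like perturbation makes all these cycles attracting, while escaping critical points still escape.)

\item[(F2)] If the basin of a parabolic cycle contains only one critical point, counted with multiplicity, then the cycle is parabolic-repelling \cite{Be,BE}.

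\item[(F3)] A connected holomorphic family of polynomials is $J$-stable if each critical point either escapes for all parameters or escapes for none. In a $J$-stable family, the number of attracting cycles is constant and indifferent cycles are persistent. The Julia sets move by a holomorphic motion which conjugates the dynamics, preserves critical points, and extends to quasiconformal maps of $\C$ \cite[Chapter 4]{Mc94}. In particular, the absence of invariant line fields on the Julia set is preserved.

\item[(F4)] In a holomorphic family, the parameters near which all maps are quasiconformally conjugate form an open dense set. The Teichm\"uller space of a polynomial with connected Julia set, no attracting or Siegel cycle, and no invariant line field on its Julia set, has dimension $n_{\rm cr}-n_{\rm par}$. Here $n_{\rm cr}$ counts the grand orbits of critical points in parabolic basins, and $n_{\rm par}$ counts the cycles of parabolic Fatou components \cite[\S\S6--7]{MS}.

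\item[(F5)] (Denjoy--Carleman--Ahlfors, subharmonic version.) If $V\geq0$ is continuous and subharmonic on $\C$, and $V(w)\leq C(1+|w|)^p$ for some $C$ and $p$, then $\{V>0\}$ has finitely many components \cite[Chapter 8]{Ha}.
\end{itemize}

\begin{lem}\label{one}
Let $f\in\mathcal P_3$ have an escaping critical point. Suppose that $f$ has an indifferent cycle, or that its other critical point is preperiodic to a repelling cycle. Then $f\in\Sb_3$.
\end{lem}

\begin{proof}
Otherwise exactly one critical point escapes for every map in a neighborhood of $f$, and this neighborhood is $J$-stable. The indifferent cycle, with its multiplier, or the preperiodic relation, then persists on an open subset of $\mathcal P_3$. These are algebraic conditions, so every cubic polynomial would have an indifferent cycle, or every one would have a preperiodic critical point. This is false in $\mathcal S_3$.
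\end{proof}

\section{Escaping critical orbits in degree three}\label{cubic}

This section proves the main case of Theorem \ref{gf}.

\begin{pro}\label{main}
Let $f\in\mathcal P_3$ have a non-degenerate parabolic-repelling cycle whose basin contains both critical points. Then $f\in\Sb_3$.
\end{pro}

We keep the notation of \S\ref{imp}. Let $c_1,c_2$ be the critical points, possibly equal. By the classification of Fatou components, $\operatorname{int}K(f)=\B$. Since $H>0$, the strip
$$S=\{\tau\in\C;\ 0<\Im\tau<H\}$$
is not empty.

\vspace{5pt}
\noindent\textbf{Critical orbits of the Lavaurs maps.}
For $i=1,2$, define
$$Z_{i,1}(\tau)=\Phi(c_i)-\tau,\qquad Z_{i,k+1}(\tau)=E(Z_{i,k}(\tau))-\tau,$$
where the second formula applies whenever $\Psi(Z_{i,k}(\tau))\in\B$. Each $Z_{i,k}$ is holomorphic on an open set invariant under translation by $1$, and
\begin{equation}\label{wind}
Z_{i,k}(\tau+1)=Z_{i,k}(\tau)-k.
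\end{equation}
Let $X_i$ be the open set of all $\tau$ such that, for some $k$, the point $Z_{i,k}(\tau)$ is defined and $\Psi(Z_{i,k}(\tau))\notin K(f)$.

\begin{lem}\label{winding}
Let $W\subset S$ be a non-empty connected open set such that $W+\ell=W$ for some integer $\ell\geq1$. Then $W$ meets both $X_1$ and $X_2$.
\end{lem}

\begin{proof}
Suppose that $W\cap X_i=\emptyset$, and write $Z_k=Z_{i,k}$. If $Z_k$ is defined on $W$, it is non-constant by \eqref{wind}. Hence $\Psi(Z_k(W))$ is an open subset of $K(f)$, and so lies in $\B$. By induction, all the $Z_k$ are defined on $W$.

The functions $w_k=\exp(2\pi iZ_k):W\to\C^*$ omit the non-empty open set $\exp(2\pi i\,\Psi^{-1}(\C\setminus K(f)))$, so they form a normal family. Fix $\tau_0\in W$ and a path $\gamma$ in $W$ from $\tau_0$ to $\tau_0+\ell$. By \eqref{wind},
$$\int_\gamma\frac{dw_k}{w_k}=-2\pi ik\ell.$$
So no subsequence converges to a function with values in $\C^*$. By Hurwitz's theorem, every limit is identically $0$ or $\infty$. Therefore $|\Im Z_k(\tau_0)|\to\infty$.

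On the other hand, consider the increment $\Im Z_{k+1}(\tau_0)-\Im Z_k(\tau_0)$. By Proposition \ref{lav}(1), it is close to $-\Im\tau_0<0$ when $\Im Z_k(\tau_0)$ is large and positive. It is close to $H-\Im\tau_0>0$ when $\Im Z_k(\tau_0)$ is large and negative. Thus $|\Im Z_k(\tau_0)|$ is eventually decreasing, a contradiction.
\end{proof}

By Lemma \ref{winding} with $W=S$, there is a least $n\geq1$ such that $\Psi(Z_{i,n}(\tau))\notin K(f)$ for some $i$ and some $\tau\in S$. As in the first paragraph of its proof, $Z_{i,k}$ is defined on all of $S$ for $k\leq n$ and $i=1,2$. The integer
$$s_{i,k}(\tau)=s(c_i)+\sum_{l=1}^{k-1}s\big(\Psi(Z_{i,l}(\tau))\big)$$
is locally constant on the domain of $Z_{i,k}$, so $s_{i,n}$ is constant on $S$. Put $\kappa=nN\log3$ and
$$u(\tau)=\max_{i=1,2}\ 3^{-s_{i,n}}\,G_f\big(\Psi(Z_{i,n}(\tau))\big),\qquad\tau\in S.$$
The function $u$ is continuous, subharmonic, non-negative and not identically zero. Moreover,
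\begin{equation}\label{uprop}
u(\tau+1)=e^{-\kappa}u(\tau),\qquad\{u>0\}\subset X_1\cup X_2.
\end{equation}

The functions $Z_{i,n}$ may be singular on $\partial S$. To control $u$ there, we return to actual polynomials.

\vspace{5pt}
\noindent\textbf{A family of perturbations.}
Consider the complex line in $\mathcal P_3$ through $f$ and $z^3$, and the algebraic curve of pairs $(g,z)$ with $g$ on this line and $g^m(z)=z$. Every irreducible component of this curve projects onto the line, and $z^3$ has no indifferent cycle. Hence $(g^N)'(z)$ is non-constant on a local branch through $(f,\zeta)$. Its logarithm is then a power of a local coordinate on the normalization of this branch.

So for some $T>0$, there is a holomorphic family $(f_\tau,\zeta_\tau)$, defined for $\Re\tau>T$, such that
$$f_\tau^m(\zeta_\tau)=\zeta_\tau,\qquad(f_\tau^N)'(\zeta_\tau)=\exp\Big(\frac{2\pi i}{q\tau}\Big),$$
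and $(f_\tau,\zeta_\tau)\to(f,\zeta)$ as $\tau\to\infty$.

Let $\tau_j\to\tau$, and label the critical points of $f_{\tau_j+j}$ so that $c_{i,j}\to c_i$. If $Z_{i,k}(\tau)$ is defined, then $k$ applications of Proposition \ref{lav}(2) give
\begin{equation}\label{conv}
f_{\tau_j+j}^{\,kNj+s_{i,k}(\tau)}(c_{i,j})\longrightarrow\Psi(Z_{i,k}(\tau)).
\end{equation}
This has two consequences. First,
\begin{equation}\label{both}
\tau\in X_1\cap X_2\ \Longrightarrow\ f_{\tau+j}\in\mathcal S_3\text{ for all large }j.
\end{equation}
Second, let $\Gamma(\tau)$ be the maximum of $G_{f_\tau}$ over the critical points of $f_\tau$. This function is continuous and subharmonic, and tends to $0$ as $\tau\to\infty$. By \eqref{conv},
\begin{equation}\label{gamma}
e^{\kappa j}\,\Gamma(\tau+j)\longrightarrow u(\tau)\quad\text{locally uniformly on }S.
\end{equation}

\begin{lem}\label{edge}
If $f\notin\Sb_3$, then there is a constant $C$ such that
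$$u(\tau)\leq Ce^{-\kappa\Re\tau}\operatorname{dist}(\tau,\partial S),\qquad\forall\tau\in S.$$
\end{lem}

\begin{proof}
Increase $T$ so that $f_\tau\notin\Sb_3$ for $\Re\tau>T$. Near $\zeta$, the map $f_\tau^N$ has $q$ fixed points besides $\zeta_\tau$. They form one cycle of $f_\tau^m$; let $\sigma_\tau$ be one of them. The point $\zeta_\tau$ is repelling exactly when $\Im\tau>0$. By \eqref{simple} and \eqref{sum},
\begin{equation}\label{sat}
\Re\resit(f_\tau^N,\sigma_\tau)=\frac{H-\Im\tau}{2\pi}+o(1)\quad\text{as }\tau\to\infty.
\end{equation}

Let $\Sigma$ be the open subset of $\{\Re\tau>T\}$ on which $\zeta_\tau$ and $\sigma_\tau$ are both repelling. On the relative boundary of $\Sigma$, the map $f_\tau$ has an indifferent cycle, so $\Gamma=0$ there by Lemma \ref{one}. Consequently, the function $\widehat\Gamma$ which equals $\Gamma$ on $\Sigma$ and $0$ elsewhere is continuous and subharmonic on $\{\Re\tau>T\}$. By \eqref{sat}, the convergence \eqref{gamma} also holds for $\widehat\Gamma$.

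Write $\tau=x+iy$, and fix $0<\eta<\min\{H/2,\pi/(4\kappa)\}$. By \eqref{gamma}, there is a constant $C_0$ such that $\widehat\Gamma\leq C_0e^{-\kappa x}$ on the line $y=H-\eta$ for all large $x$. Let $0<\delta<\eta$. By \eqref{sat}, we have $\widehat\Gamma=0$ on the line $y=H+\delta$ for all large $x$. Choose $x_\delta>T$ so that both statements hold for $x\geq x_\delta$.

On the half-strip $\{x\geq x_\delta,\ H-\eta\leq y\leq H+\delta\}$, consider the harmonic function
$$h_\delta(\tau)=\frac{C_0}{\sin(\kappa\eta)}\,e^{-\kappa x}\sin\big(\kappa(H+\delta-y)\big)+C_\delta\,e^{-2\kappa x}\cos\big(2\kappa(y-H)\big),$$
where $C_\delta>0$. The first term is non-negative, and dominates $\widehat\Gamma$ on both horizontal sides. The second term is positive, and dominates $\widehat\Gamma$ on the vertical side if $C_\delta$ is large. Since $\widehat\Gamma\to0$ at infinity, the maximum principle gives $\widehat\Gamma\leq h_\delta$ on the half-strip.

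Apply this inequality at $\tau+j$, multiply by $e^{\kappa j}$, and let $j\to\infty$. The second term disappears. Letting $\delta\to0$, we obtain
$$u(\tau)\leq\frac{C_0}{\sin(\kappa\eta)}\,e^{-\kappa x}\sin\big(\kappa(H-y)\big),\qquad H-\eta\leq y<H.$$
The same argument applies at the lower edge, since $\widehat\Gamma=0$ for $y\leq0$. For $\eta\leq y\leq H-\eta$, the estimate follows from \eqref{uprop} and continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Assume that $f\notin\Sb_3$. By \eqref{both}, the open sets $X_1$ and $X_2$ are disjoint.

The map $w=e^{-\pi\tau/H}$ sends $S$ conformally onto the lower half-plane. Put $V(w)=u(\tau)$ there, and $V=0$ on the closed upper half-plane. By Lemma \ref{edge}, the function $V$ is continuous on $\C$ and satisfies $V(w)\leq C'|w|^{\kappa H/\pi}$. It is non-negative, and subharmonic where it is positive, so it is subharmonic on $\C$. By (F5), the set $\{u>0\}$ has finitely many components.

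By \eqref{uprop}, translation by $1$ permutes these components. Hence there is a component $W$ with $W+\ell=W$ for some $\ell\geq1$. It is contained in $X_1\sqcup X_2$ by \eqref{uprop}, and it meets both sets by Lemma \ref{winding}. This contradicts the connectedness of $W$.
\end{proof}

\section{Attracting cycles for every phase}\label{model}

In this section and the next, $P$ and $\zeta$ are as in Theorem \ref{fail}. We apply \S\ref{imp} to $P$, with $N=1$. Since $K(P)$ is connected, $U_0=\{G_P<1\}$ is a Jordan domain.

\begin{pro}\label{windows}
There are Jordan domains $U_1,\dots,U_r$ with pairwise disjoint closures in $\{1<G_P<2\}$, a holomorphic map $F$ defined near the closure of $U=U_0\cup\dots\cup U_r$, and a number $\epsilon_0>0$, such that:

(1). $F=P$ near $\overline{U_0}$, and $F(\overline{U_l})\subset\B$ for $1\leq l\leq r$.

(2). Every holomorphic map $g:U\to\C$ with $\sup_U|g-F|<\epsilon_0$ has an attracting cycle in $U$ or a multiple fixed point.
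\end{pro}

\begin{proof}
The proof has three steps.

{\it 1. Construction of $F$.}
Choose a disk $\mathbb D(Z_0,4\ell)$ which $\Psi$ maps injectively into $\{1<G_P<2\}$. Below, $\Psi^{-1}$ is the corresponding inverse branch. Cover the rectangle
$$\Pi=[0,1]+i[0,\max\{H,0\}]$$
by finitely many squares $\omega_a+[0,\ell]+i[0,\ell]$, $1\leq a\leq A$. Choose distinct numbers $x_a\in(0,\ell)$, and let
$$I_a=Z_0+x_a-i[0,\ell].$$
These are disjoint vertical segments. Take $0<\delta<\ell/2$ so small that their open $\delta$-neighborhoods $R_a$ have disjoint closures. Let $\mathcal T\subset[0,\ell]$ be a finite set such that every point of $[0,\ell]$ is at distance less than $\delta$ from $\mathcal T$.

The points
$$p_{a,t}=\Psi(Z_0-\ell-t+ix_a),\qquad1\leq a\leq A,\ t\in\mathcal T,$$
are distinct, and lie outside all the sets $\Psi(\overline{R_{a'}})$. Let $D_{a,t}$ be small round disks centered at them. The domains $U_1,\dots,U_r$ are the $\Psi(R_a)$ and the $D_{a,t}$.

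The Fatou coordinate $\Phi$ has a holomorphic right inverse $\chi$, defined on a right half-plane and taking values in $\B$. Put
$$b_a=2Z_0+\omega_a+(1+i)x_a-\ell.$$
For a fixed integer $k$, large enough for the formulas to make sense, define
$$F(z)=\begin{cases}
P(z)&\text{near }\overline{U_0};\\
\chi\big(b_a-\Psi^{-1}(z)+k\big)&\text{near }\Psi(\overline{R_a});\\
v_{a,t}:=\chi(Z_0+\omega_a+x_a+t+k)&\text{near }\overline{D_{a,t}}.
\end{cases}$$
Then (1) holds.

{\it 2. The phase lies in $\Pi$.}
Suppose that (2) fails for every $\epsilon_0$. Then there are maps $g_j$ converging to $F$ uniformly on $U$, with no attracting cycle and no multiple fixed point. For large $j$, the map $g_j$ has two simple fixed points near $\zeta$. Write their multipliers as $e^{2\pi i/\tau_j}$ and $e^{2\pi i/\tau_j'}$, where $\tau_j,\tau_j'\to\infty$.

Neither point is attracting, so $\Im\tau_j\geq0$ and $\Im\tau_j'\geq0$. By \eqref{simple} and \eqref{sum},
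$$\tau_j+\tau_j'\longrightarrow2\pi i\resit(P,\zeta),$$
and the limit has imaginary part $H$. After passing to a subsequence and exchanging the two points if necessary, there are therefore integers $k_j\to+\infty$ such that $\tau_j-k_j\to\tau\in\Pi$. Put
$$\mathcal L(z)=\Psi(\Phi(z)-\tau-k).$$
By Proposition \ref{lav}(2) and the comment after it, $g_j^{k_j-k}\to\mathcal L$ uniformly near every $z\in\B$ with $\mathcal L(z)\in U$.

{\it 3. The phase cancels.}
Write $\tau=\omega_a+x+iy$ with $x,y\in[0,\ell]$, and choose $t\in\mathcal T$ with $|t-x|<\delta$. Then $\mathcal L(v_{a,t})=\Psi(Z_1)$, where
$$Z_1=Z_0+x_a+(t-x)-iy\in R_a.$$
Since $Z_1+\tau=Z_0+\omega_a+x_a+t$, we get
$$\mathcal L\big(F(\Psi(Z_1))\big)=\Psi(b_a-Z_1-\tau)=\Psi(Z_0-\ell-t+ix_a)=p_{a,t}.$$
It follows that $g_j^{2(k_j-k)+2}$ converges uniformly on $D_{a,t}$ to the constant $p_{a,t}$. For large $j$, this iterate maps $D_{a,t}$ into a compact subset of itself. So $g_j$ has an attracting cycle, a contradiction.
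\end{proof}

\section{Realization by polynomials}\label{real}

Runge's theorem gives polynomials close to $F$ on $U$, but they may have attracting cycles of their own. We need to control all critical points. Call a polynomial {\it admissible} if it has a marked double fixed point, and each of its critical points either escapes or lies in the basin of this fixed point.

\begin{lem}\label{runge}
The map $F$ is a uniform limit on $\overline U$ of admissible polynomials of degree at least $4$, with marked point $\zeta$.
\end{lem}

\begin{proof}
Choose slightly larger Jordan domains $U_l'\supset\overline{U_l}$, $0\leq l\leq r$, with disjoint closures in $\{G_P<2\}$, and let $U'$ be their union. We may assume that $F$ is holomorphic near $\overline{U'}$, and that $F(\overline{U_l'})\subset\B$ for $l\geq1$. Let $L\subset\B$ be a compact set whose interior contains these images and the critical values of $P$. Note that $G_P\circ P\geq2$ outside $U_0$.

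By Runge's theorem and a small affine correction, there is a polynomial $g$, as close to $F$ on $\overline{U'}$ as we wish, with $g(\zeta)=\zeta$ and $g'(\zeta)=1$. If it is close enough, then:
\begin{itemize}
\item[(a)] $g$ maps $\overline{U_l'}$ for $l\geq1$, as well as its own critical points in $U_0$, into the interior of $L$;
\item[(b)] $g(\overline{U_0'}\setminus U_0)$ is disjoint from $\overline{U'}$;
\item[(c)] $L$ lies in the basin of $\zeta$ for every polynomial which is close to $g$ on $U_0$ and has a double fixed point at $\zeta$ (Lemma \ref{persist}).
\end{itemize}

By Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ra}, there is a polynomial $Q$ such that
$$\overline U\subset\{|Q|<1\},\qquad\{|Q|\leq1\}\subset U'.$$
Multiplying $Q$ by a constant close to $1$, we may assume that $Q'\neq0$ on $\{|Q|=1\}$. Set
$$h_n(z)=(z-\zeta)^2Q(z)^n,\qquad g_n=g+h_n.$$
Then $g_n\to g$ locally uniformly on $\{|Q|<1\}$, and $\zeta$ is a double fixed point of $g_n$ for large $n$. Given $\eta,M>0$, we have $|g_n(z)|\geq2|z|+M$ on $\{|Q|\geq1+\eta\}$ for all large $n$. Taking $M$ large, we see that this whole set escapes under $g_n$ for all large $n$.

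Suppose that, for infinitely many $n$, some critical point $c_n$ of $g_n$ neither escapes nor lies in the basin of $\zeta$. Along a subsequence, $c_n\to c$ with $|Q(c)|\leq1$. We claim that $h_n(c_n)\to0$. This is clear if $|Q(c)|<1$, and in that case $g'(c)=0$. If $|Q(c)|=1$, the claim follows from
$$h_n(c_n)\Big(\frac2{c_n-\zeta}+n\frac{Q'(c_n)}{Q(c_n)}\Big)=-g'(c_n).$$
Thus $g_n(c_n)\to g(c)$.

If $c\in U_0'\setminus U_0$, then $|Q(g(c))|>1$ by (b), so $c_n$ escapes for large $n$. Otherwise, (a) and (c) show that $c_n$ lies in the basin of $\zeta$ for large $n$. Both conclusions contradict the choice of $c_n$. So $g_n$ is admissible for all large $n$.
\end{proof}

We now capture the escaping critical points one at a time. Let $\mathbf e(f)$ be the number of escaping critical points of $f$, counted with multiplicity.

\begin{lem}\label{capture}
Let $f$ be admissible of degree $d\geq4$. For all large $n$, there are admissible polynomials $f_n$ of degree $d+n$ such that $f_n\to f$ locally uniformly, the marked points converge to that of $f$, and
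$$\mathbf e(f_n)\leq\max\{\mathbf e(f)-1,0\}.$$
\end{lem}

\begin{proof}
After an affine conjugacy, $f$ is monic and $0$ lies in the basin of its marked point. We shall take
$$f_n(z)=f(z)\Big(1-\frac z{n\rho}\Big)^n+\beta,$$
where $\rho=\rho_n\in\C$ satisfies
\begin{equation}\label{range}
|\rho|^{d+1}\leq n\leq|\rho|^{d(d+1)}.
\end{equation}
On compact sets, the first term is $f+O(1/|\rho|)$. The marked point of $f$ is a simple zero of $f'-1$, so $f_n'-1$ has a zero within $O(1/|\rho|)$ of it. We choose $\beta=O(1/|\rho|)$ so that this zero is fixed, and mark it. By Lemma \ref{persist}, every compact subset of the basin of $f$ lies in the basin of $f_n$ for large $n$.

{\it 1. The critical points.}
We have
$$f_n'(z)=\Big(1-\frac z{n\rho}\Big)^{n-1}\Big[f'(z)\Big(1-\frac z{n\rho}\Big)-\frac{f(z)}\rho\Big].$$
The critical point $n\rho$ is mapped to $\beta$, so it lies in the basin. The bracket has degree $d$. It has $d-1$ roots within $O(|\rho|^{-1/d})$ of the critical points of $f$. Those near non-escaping critical points of $f$ lie in the basin.

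After the substitution $z=\rho w$ and division by $\rho^{d-1}$, the bracket converges to $dw^{d-1}-w^d$. So its last root is $d\rho(1+o(1))$, and the corresponding critical value is
\begin{equation}\label{newcv}
z_*=(d\rho/e)^d(1+o(1)).
\end{equation}

{\it 2. The choice of $|\rho|$.}
By \eqref{range}, $\log\log|\rho|$ may be chosen freely in an interval of length $\log d$. Choose it at distance at least $\gamma=(\log d)/(2d)$ from all the numbers $\log G_f(c)+k\log d$, where $k\in\mathbb Z$ and $c$ is an escaping critical point of $f$. This is possible because there are at most $d-1$ such critical points.

For each such $c$, let $k_c$ be the least $k$ with $d^kG_f(c)>\log|\rho|$, and put $z_c=f^{k_c}(c)$. Recall that $\log|f^k(c)|=d^kG_f(c)+o(1)$ as $k\to\infty$. With $\delta=(1-e^{-\gamma})/2$, we obtain for large $n$
\begin{equation}\label{gap}
|f^k(c)|\leq|\rho|^{1-\delta}\quad(k<k_c),\qquad|\rho|^{1+\delta}\leq|z_c|\leq|\rho|^d.
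\end{equation}

Let $c_n$ be a critical point of $f_n$ near $c$. We claim that
\begin{equation}\label{shadow}
f_n^{k_c}(c_n)=z_c(1+o(1)).
\end{equation}
Let $\varphi$ be the B\"ottcher coordinate of $f$. Fix $k_0$ so that the points $f^k(c)$, $k\geq k_0$, lie far inside its domain, and put
$$\epsilon_k=\Big|\log\frac{\varphi(f_n^k(c_n))}{\varphi(f^k(c))}\Big|.$$
Then $\epsilon_{k_0}=O(|\rho|^{-1/d})$. For large $|z|$ with $|z|=O(|\rho|^{1-\delta})$, we have $f_n(z)=f(z)(1+O(|\rho|^{-\delta}))$. Hence
$$\epsilon_{k+1}\leq d\,\epsilon_k+O(|\rho|^{-\delta})$$
as long as $k_0\leq k<k_c$ and $\epsilon_k\leq1$. Since $d^{k_c}=O(\log|\rho|)$, induction gives $\epsilon_{k_c}\to0$. This proves \eqref{shadow}.

{\it 3. The choice of $\theta=\arg\rho$.}
If $\mathbf e(f)=0$, take $\theta=0$ and $\mu=1/2$. Otherwise, fix an escaping critical point $c_0$ of $f$. We choose $\theta$ so that
$$\cos((d-1)\theta)\geq\tfrac12,\qquad\cos(\arg z_{c_0}-\theta)\geq\tfrac12,\qquad|\cos(\arg z_c-\theta)|\geq\mu$$
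for every escaping $c$, where $\mu\in(0,1/2]$ depends only on $d$. The second condition defines an arc of length $2\pi/3$. Since $d\geq4$, the first condition holds on a subset of this arc of measure at least $2\pi/(3(d-1))$. The third removes a set of measure $O(d\mu)$. So the choice is possible when $\mu$ is small.

{\it 4. Conclusion.}
Suppose that $|\rho|^{1+\delta}/2\leq|z|\leq C|\rho|^d$, with $C$ fixed. By \eqref{range}, $z/(n\rho)\to0$, and so
$$n\log\Big|1-\frac z{n\rho}\Big|=-\Big|\frac z\rho\Big|\big(\cos(\arg z-\theta)+o(1)\big).$$
If the cosine is at least $\mu/2$, then $f_n(z)\to0$, and $z$ lies in the basin. If it is at most $-\mu/2$, then
$$|f_n(z)|\geq\exp(\mu|\rho|^\delta/8)\geq3n|\rho|$$
for large $n$. In this case $z$ escapes, because $|f_n(w)|\geq2|w|$ whenever $|w|\geq3n|\rho|$.

By \eqref{newcv}--\eqref{shadow} and Step 3, one of these two cases applies to $z_*$ and to each point $f_n^{k_c}(c_n)$. The first case applies to $z_*$, and to the points with $c=c_0$. So $f_n$ is admissible, and $\mathbf e(f_n)$ satisfies the stated bound.
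\end{proof}

\section{The proofs}\label{proofs}

We begin with a lemma which reduces the cubic theorems to Proposition \ref{main}.

\begin{lem}\label{curve}
Let $f\in\mathcal P_3\setminus\Sb_3$ have an indifferent cycle and no attracting cycle.

(1). There is a non-constant $J$-stable family $(f_a)_{a\in\mathbb D}$ in $\mathcal C_3\setminus\Sb_3$, with $f_0=f$, along which this cycle persists with the same multiplier.

(2). The cycle is the only indifferent cycle of $f$. If it is parabolic, it is non-degenerate.

(3). If it is parabolic with $\Re\resit=0$, then its r\'esidu it\'eratif is a non-constant holomorphic function of $a$ near $0$.
\end{lem}

\begin{proof}
Let $\zeta$ be a point of the cycle, with period $m$ and multiplier $\lambda$. Let $Y$ be an irreducible component, containing $(f,\zeta)$, of
$$\{(g,z)\in\mathcal P_3\times\C;\ g^m(z)=z,\ (g^m)'(z)=\lambda\}.$$
It has dimension at least one. Its projection to $\mathcal P_3$ is finite and misses $\mathcal S_3$. So $Y$ is an algebraic curve with unbounded projection, and infinitely many of its points correspond to maps with an escaping critical point. By (F1) and (F2), such a map has no other indifferent cycle; and if its cycle is parabolic, then it is non-degenerate and parabolic-repelling.

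A constructible subset of $Y$ is finite or cofinite. Hence only finitely many points of $Y$ have a degenerate marked cycle. Likewise, only finitely many have a second cycle with a given period and a given multiplier of modulus one.

Let $a\mapsto(f_a,\zeta_a)$ parametrize a small branch of $Y$ at $(f,\zeta)$, so that $f_a\notin\Sb_3$. By Lemma \ref{one}, $f_a\in\mathcal C_3$. Now (F3) gives (1), and shows that no $f_a$ has an attracting cycle.

Suppose that (2) fails. Then for small $a\neq0$, the map $f_a$ has a periodic point $z_a$ of fixed period, outside the marked cycle, which tends to an indifferent periodic point of $f$ as $a\to0$. In the degenerate case, this is because the multiplicity of $\zeta_a$ is smaller than that of $\zeta$. After a ramified change of parameter, $z_a$ is holomorphic in $a$. Its multiplier tends to a point of the unit circle as $a\to0$, and is non-constant by the finiteness just proved. So $z_a$ is attracting for some $a$, a contradiction.

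Finally, in the parabolic case the r\'esidu it\'eratif is a rational function on $Y$, holomorphic where the cycle is non-degenerate. Its real part is positive at infinitely many points. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{indiff}]
Assume that $f\notin\Sb_3$.

(1). Let $(f_a)$ be the family given by Lemma \ref{curve}. By (F3), no $f_a$ has an attracting cycle or an invariant line field on its Julia set. By Lemma \ref{curve}(2), applied to $f_a$, the marked cycle is its only indifferent cycle, and is non-degenerate if parabolic. This cycle stays in the Julia set, so $f_a$ has no Siegel disk.

The family is non-constant, and each affine conjugacy class meets $\mathcal P_3$ in a finite set. By (F4), there is therefore an open dense set of $a$ for which the Teichm\"uller space of $f_a$ has positive dimension. For such $a$, we have $n_{\rm cr}>n_{\rm par}$. This rules out the Cremer case. In the parabolic case, it shows that both critical points of $f_a$ lie in the parabolic basin.

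By the index condition and Lemma \ref{curve}(3), the marked cycle is parabolic-repelling for a non-empty open set of $a$. Proposition \ref{main} then gives $f_a\in\Sb_3$ for some $a$, a contradiction.

(2). Let $m$ be the period of the Siegel cycle. Its multiplier is a non-constant holomorphic function near $f$. Choose an arc $(f_t)_{t\in[0,1]}$, with $f_0=f$, along which this multiplier moves injectively in the unit circle. We take the arc so short that it avoids $\Sb_3$ and no $f_t$ has an invariant line field on its Julia set.

We claim that every $f_t$ satisfies the index condition. For a multiple $k$ of $m$, let $I_k$ be the set of $t$ for which $f_t^k$ has a fixed point with $\Re\resit<0$. This set is relatively open and does not contain $0$. If it is not empty, there are $t_j\in I_k$ converging to some $t\notin I_k$. Let $z_j$ be the corresponding fixed points; we may assume that $z_j\to z$. For large $j$, the marked cycle of $f_{t_j}$ consists of simple indifferent fixed points of $f_{t_j}^k$. So $z_j$ belongs to a second non-repelling cycle.

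An attracting cycle of $f_t$ would persist, and by (F1) it would become the cycle of $z_j$. This would give $t\in I_k$. Hence $f_t$ has no attracting cycle, and $z$ is indifferent. By Lemma \ref{curve}(2), $z$ lies on the marked cycle, which is the only indifferent cycle of $f_t$. Two fixed points of $f_{t_j}^k$ converge to $z$, so this cycle is parabolic. It is not parabolic-attracting, because $t\notin I_k$. Part (1) now gives $f_t\in\Sb_3$, a contradiction. This proves the claim.

By Cremer's theorem \cite[\S11]{Mil}, the marked cycle of $f_t$ is a Cremer cycle for some $t$. Part (1) again gives $f_t\in\Sb_3$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gf}]
Necessity is Lemma \ref{nec}. Conversely, let $f$ be geometrically finite and satisfy the index condition. Then $f$ has no irrationally indifferent cycle, and $J(f)$ has zero area \cite{Mc00}, so it carries no invariant line field. If $f$ has a parabolic cycle, Theorem \ref{indiff}(1) applies.

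Otherwise, each critical point escapes or is preperiodic to a repelling cycle. Assume that $f\notin\Sb_3$. Then some critical point is preperiodic. Its relation defines an algebraic curve in the space of cubic polynomials with a marked critical point. Let $(f_a)$ be a small branch of this curve through $f$. By Lemma \ref{one}, it lies in $\mathcal C_3$, so it is $J$-stable. Hence all cycles of $f_a$ are repelling, and $J(f_a)$ carries no invariant line field. By (F4), the Teichm\"uller space of every $f_a$ is a point. As above, this is impossible for a non-constant family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The map $P_a$ is geometrically finite, and $0$ is its only non-repelling periodic point. Since
$$\frac1{z-P_a(z)}=-\frac1{z^2}+\frac az+O(1),$$
we have $\resit(P_a,0)=1-a$. The statement follows from Theorem \ref{gf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
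Let $U$, $F$ and $\epsilon_0$ be given by Proposition \ref{windows}. Take $0<\epsilon_1<\min\{\epsilon,\epsilon_0\}$. By Lemma \ref{runge}, there is an admissible polynomial whose distance to $F$ on $\overline U$ is less than $\epsilon_1$. After finitely many applications of Lemma \ref{capture}, we may assume in addition that none of its critical points escapes. One more application gives such a polynomial $f$ in every sufficiently large degree, with marked point $\zeta'$ as close to $\zeta$ as we wish.

Property (2) holds by construction. Property (1) follows from \eqref{sum} if $\epsilon_1$ is small. Every polynomial close to $f$ is within $\epsilon_0$ of $F$ on $\overline U$, so Proposition \ref{windows}(2) gives property (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail2}]
Apply Theorem \ref{fail} to $P(z)=z+z^2$ with $\epsilon=1/2$. All critical points of $f$ lie in the basin of $\zeta'$. So $f$ is geometrically finite, its Julia set is connected, and all its other cycles are repelling. Since $\Re\resit(f,\zeta')>1/2$, the map $f$ satisfies the index condition. By Theorem \ref{fail}(3), it does not belong to $\Sb_d$.
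\end{proof}

\begin{thebibliography}{Mc00}

\bibitem[Be]{Be} W. Bergweiler, {\it On the number of critical points in parabolic basins}, Ergodic Theory Dynam. Systems 22 (2002), 655--669.

\bibitem[BH]{BH} B. Branner and J. H. Hubbard, {\it The iteration of cubic polynomials, Part I}, Acta Math. 160 (1988), 143--206.

\bibitem[Bu]{Bu} X. Buff, {\it Virtually repelling fixed points}, Publ. Mat. 47 (2003), 195--209.

\bibitem[BE]{BE} X. Buff and A. Epstein, {\it A parabolic Pommerenke--Levin--Yoccoz inequality}, Fund. Math. 172 (2002), 249--289.

\bibitem[Do]{Do} A. Douady, {\it Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. 49, Amer. Math. Soc., 1994, 91--138.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, {\it On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.

\bibitem[DF]{DF} R. Dujardin and C. Favre, {\it Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008), 979--1032.

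\bibitem[Ep]{Ep} A. Epstein, {\it Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, Stony Brook IMS preprint, 1999.

\bibitem[EL]{EL} A. Eremenko and G. Levin, {\it Periodic points of polynomials}, Ukrainian Math. J. 41 (1989), 1258--1262.

\bibitem[Ha]{Ha} W. K. Hayman, {\it Subharmonic Functions, Vol. 2}, Academic Press, 1989.

\bibitem[IM]{IM} H. Inou and S. Mukherjee, {\it On the support of the bifurcation measure of cubic polynomials}, Math. Ann. 378 (2020), 1--12.

\bibitem[Ki]{Ki} J. Kiwi, {\it Combinatorial continuity in complex polynomial dynamics}, Proc. London Math. Soc. 91 (2005), 215--248.

\bibitem[KN]{KN} Y. Komori and S. Nakane, {\it Landing property of stretching rays for real cubic polynomials}, Conform. Geom. Dyn. 8 (2004), 87--114.

\bibitem[La]{La} P. Lavaurs, {\it Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques}, Thesis, Universit\'e Paris-Sud, 1989.

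\bibitem[Mc94]{Mc94} C. McMullen, {\it Complex Dynamics and Renormalization}, Ann. of Math. Studies 135, Princeton Univ. Press, 1994.

\bibitem[Mc00]{Mc00} C. McMullen, {\it Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps}, Comment. Math. Helv. 75 (2000), 535--593.

\bibitem[MS]{MS} C. McMullen and D. Sullivan, {\it Quasiconformal homeomorphisms and dynamics III}, Adv. Math. 135 (1998), 351--395.

\bibitem[Mil]{Mil} J. Milnor, {\it Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[Ou]{Ou} R. Oudkerk, {\it The parabolic implosion for $f_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$}, Thesis, University of Warwick, 1999.

\bibitem[Ra]{Ra} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\bibitem[Sh98]{Sh98} M. Shishikura, {\it The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. 147 (1998), 225--267.

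\bibitem[Sh00]{Sh00} M. Shishikura, {\it Bifurcation of parabolic fixed points}, in The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000, 325--363.

\bibitem[Ta]{Ta} Tan Lei, {\it Stretching rays and their accumulations, following Pia Willumsen}, in Dynamics on the Riemann Sphere, Eur. Math. Soc., 2006, 183--208.

\bibitem[Wa]{Wa} X. Wang, {\it Continuity of Julia sets and invariant rays}, arXiv:2602.20588.

\bibitem[Wi]{Wi} P. Willumsen, {\it Holomorphic dynamics: on accumulation of stretching rays}, Thesis, Technical University of Denmark, 1997.

\bibitem[YCZ]{YCZ} Z. Ye, Z. Chen and X. Zhao, {\it No invariant line fields. Part II. Rational maps}, Hexagon preprint 2612.05773, 2026.

\end{thebibliography}

\end{document}
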